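\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\nP}{\mathbb{P}}
\newcommand{\nA}{\mathbb{A}}
\newcommand{\nG}{\mathbb{G}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\spn}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
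\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Short proofs for secant varieties of curves]{Short proofs of the tangent cone and cohomology theorems for secant varieties of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ein, Niu and Park described the tangent cones of the secant varieties of a curve of large degree, and computed the cohomology of the symmetric powers of its secant sheaves. We give short proofs of both theorems under the original hypothesis. The first comes from an explicit degeneration and the second from a finite filtration. Neither proof uses conormal bundles or formal functions. In the appendices, we reprove the one vanishing theorem that is needed, and recover the arithmetic Cohen--Macaulayness of secant varieties.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The ground field $\Bbbk$ is algebraically closed and has characteristic zero. Fix a smooth projective curve $C$ of genus $g$, an integer $k\geq 0$, and a line bundle $L$ on $C$ with
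$$
\deg L\geq 2g+2k+1.
$$
The $k$-planes spanned by the effective divisors of degree $k+1$ sweep out the \emph{$k$-th secant variety}
$$
\Sigma_k=\Sigma_k(C,L)\subseteq \nP^r=\nP(H^0(L)).
$$
Bertram \cite{Be} constructed a resolution $\beta_k\colon B^k(L)=\nP(E_{k+1,L})\to\Sigma_k$, where $E_{k+1,L}$ is the secant sheaf on the symmetric product $C_{k+1}$. Building on their study \cite{ENP20} of the singularities and syzygies of $\Sigma_k$, Ein, Niu and Park proved in \cite{ENP26} a local and a global theorem in this setting. The purpose of this note is to give simpler proofs of both. The notation and the common input are collected in Section \ref{sec:prelim}.

\medskip

The local theorem concerns a point of $\Sigma_m\setminus\Sigma_{m-1}$, with $m<k$, in the span of $\xi\in C_{m+1}$. It says that the tangent cone of $\Sigma_k$ at this point is, as a scheme, the cone over $\Sigma_{k-m-1}(C,L(-2\xi))$ whose vertex is the tangent space of $\Sigma_m$ (see Theorem \ref{thm:cone}). Ciliberto and Russo \cite[Theorem 3.1]{CR} had shown that, at a general point of $\Sigma_m$, this cone is a component of the tangent cone. The proof in \cite{ENP26} rests on the structure of the conormal bundles of the fibers of $\beta_k$, the normality of $\Sigma_k$, and the theorem on formal functions. We replace these by a remark about linear spans: if $x\in\spn{\xi}$ and $x+tv\in\spn{\eta}$ with $t\neq0$, then $v\in\spn{\eta+\xi}$. The last condition does not involve $t$, so it persists at $t=0$, where it cuts out the expected cone.

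\medskip

The global theorem says that, for $0\leq i\leq k$ and $\ell>0$,
\begin{align*}
R^i\beta_{k,*}\sO_{B^k(L)}&\cong\wedge^iH^1(\sO_C)\otimes\sO_{\Sigma_{k-i}},\\
H^i(C_{k+1},S^\ell E_{k+1,L})&\cong\wedge^iH^1(\sO_C)\otimes H^0(\sO_{\Sigma_{k-i}}(\ell))
\end{align*}
(see Theorem \ref{thm:coh}). In \cite{ENP26}, a comparison map is built from a spectral sequence and then studied on all thickenings of all fibers of $\beta_k$, by induction on $k$ and on the order of the thickening. We filter $\Sym E_{k+1,L}$ by the ideals of the relative secant varieties and identify the quotients (see Proposition \ref{prop:filt}). The K\"unneth formula then gives the theorem, and shows that the isomorphism is the cup product.

\medskip

Beyond standard facts, both proofs use one result, Theorem \ref{thm:van}. It comes from \cite{ENP20}, on which the original proofs also depend. So that no difficulty is left inside a citation, we give it a short proof in Appendix \ref{app:van}. Appendix \ref{app:cm}, which is not needed for the two theorems, uses the same filtration to recover the main application in \cite{ENP26}: $\Sigma_k$ is arithmetically Cohen--Macaulay. We do not revisit the complements in \cite{ENP26} on Hilbert polynomials, Du Bois singularities of cones, and exterior powers.

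\medskip

\noindent\textbf{Sources of the ideas}. The degeneration is the usual deformation to the normal cone \cite[Chapter 5]{Fu}. The principle that projective normality controls the scheme structure of a tangent cone goes back to Kempf \cite{Ke} and also underlies \cite[Lemma 3.1]{ENP26}. Our use of it is modeled on Hironaka's lemma \cite[Lemma III.9.12]{Ha}. For $k\leq 2$ and varieties of any dimension, the exact sequences of Proposition \ref{prop:filt} appear in Choi--Park \cite[Sections 2 and 3]{CP}, following \cite{CLPS}, and are used there to compute higher direct images. This is the closest precedent for Section \ref{sec:coh}; what we add is a direct proof for all $k$ in the case of curves. Related filtrations by vanishing along diagonals occur in \cite{FS} and \cite{Sc}. Other borrowings are noted where they are used.

\section{Symmetric products and cones over secant varieties}\label{sec:prelim}

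\noindent This section fixes notation and states the input. We work with affine cones and index everything by the number of points $n=k+1$. Until further notice, $L$ is an arbitrary line bundle on $C$.

\medskip

Let $C_n$ be the $n$-th symmetric product, with $C_0$ a point, and write $\sigma\colon C_j\times C_{n-j}\to C_n$ for the addition maps. The \emph{secant sheaf} $E_{n,L}=\sigma_*(\sO_{C_{n-1}}\boxtimes L)$ is the vector bundle with fiber $H^0(L|_\eta)$ at $\eta\in C_n$. Let $T_n(L)$ be the descent of $L^{\boxtimes n}$ to $C_n$, and put
$$
N_{n,L}:=\det E_{n,L},\qquad A_{n,L}:=T_n(L)(-\Delta),
$$
where $\Delta\subseteq C_n$ is the reduced divisor parametrizing nonreduced $\eta$. The following formulas are standard (see \cite[Section 3.1]{ENP20}):
\begin{equation}\label{eq:bundles}
\begin{gathered}
\sigma^*T_n(L)=T_j(L)\boxtimes T_{n-j}(L),\qquad \omega_{C_n}=N_{n,\omega_C},\\
N_{n,L}\otimes T_n(M)=N_{n,L\otimes M},\qquad N_{n,L}\otimes N_{n,M}=A_{n,L\otimes M},
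\end{gathered}
\end{equation}
\begin{equation}\label{eq:kunneth}
H^i(C_n,T_n(M))=H^i(C^n,M^{\boxtimes n})^{\mathfrak S_n}=S^{n-i}H^0(M)\otimes\wedge^iH^1(M)\quad\text{for }0\leq i\leq n.
\end{equation}
The last identification sends an invariant class to one of its K\"unneth components. In particular $H^i(\sO_{C_n})=\wedge^iH^1(\sO_C)$ for $i\leq n$. Moreover, for $\zeta\in C_j$, restriction to $\zeta+C_{n-j}\subseteq C_n$ is an isomorphism on $H^i(\sO)$ for $i\leq n-j$.

For an effective divisor $\eta$, put $\spn{\eta}:=H^0(L|_\eta)^*$. This is a free $\sO_\eta$-module of rank one, and its submodules are the $\spn{\eta'}$ with $\eta'\leq\eta$.

\begin{definition}
Let $\cS_n:=\Sym E_{n,L}$, and let
$$
X_n=X_n(L):=\Spec\cS_n=\{(\eta,v)\mid \eta\in C_n,\ v\in\spn{\eta}\}.
$$
For $0\leq j\leq n$, the \emph{relative secant variety} $Z_n^j\subseteq X_n$ is the image of the finite morphism
$$
\alpha_j\colon X_j\times C_{n-j}\longrightarrow X_n,\qquad ((\zeta,v),\zeta')\longmapsto(\zeta+\zeta',v).
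$$
Let $\cI_n^j\subseteq\cS_n$ be its ideal. We set $\cI_n^{-1}:=\cS_n$ and $\cJ_n:=\cI_n^{n-1}$.
\end{definition}

These ideals have explicit sections. For an open set $U\subseteq C$, let $U_n\subseteq C_n$ be the set of divisors supported in $U$. As $U$ runs over the affine open sets, the $U_n$ form an affine cover of $C_n$. A section $f\in H^0(U_j,A_{j,L})$ is a symmetric tensor in $H^0(U,L)^{\otimes j}=H^0(U^j,L^{\boxtimes j})$ that vanishes on the diagonals. It defines a polynomial
$$
\widetilde f(v):=v^{\otimes j}(f)
$$
of degree $j$ in a linear functional $v$ on $H^0(U,L)$, hence a function on $X_n|_{U_n}$ for every $n$. If $v_a\in\spn{p_a}$ for points $p_1,\dots,p_j\in U$, then
\begin{equation}\label{eq:polar}
\widetilde f(v_1+\dots+v_j)=j!\,(v_1\otimes\dots\otimes v_j)\big(f(p_1,\dots,p_j)\big),
\end{equation}
because the terms with a repeated index vanish. Taking $v_j=0$, we see that $\widetilde f$ vanishes on a dense subset of $Z_n^{j-1}|_{U_n}$. So $\widetilde f$ is a section of $\cI_n^{j-1}$ over $U_n$ for all $n\geq j$. The next lemma is an explicit form of a formula in \cite[Proposition 3.15]{ENP20}.

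\begin{lemma}\label{lem:principal}
The rule $f\mapsto\widetilde f$ induces an isomorphism $A_{n,L}\otimes\cS_n\to\cJ_n$ that raises degrees by $n$.
\end{lemma}

\begin{proof}
By \eqref{eq:polar} with $j=n$, the rule is $\sO_{C_n}$-linear, and over $C_n\setminus\Delta$ it cuts out the reduced union of the coordinate hyperplanes, which is $Z_n^{n-1}$. It remains to exclude components of its zero divisor lying over $\Delta$. Such a component would contain a whole fiber $\spn{\eta}$ of $X_n\to C_n$.

Take an affine $U\supseteq\eta$, and choose $a_1,\dots,a_n\in H^0(U,\sO_C)$ and $b_1,\dots,b_n\in H^0(U,L)$ that restrict to bases on $\eta$. For $f=\det(a_i(p_j))\det(b_i(p_j))$, expanding the determinants gives $\widetilde f(v)=n!\det(v(a_ib_j))$. If $v$ generates the $\sO_\eta$-module $\spn{\eta}$, then the $a_iv$ form a basis of $\spn{\eta}$, so $\widetilde f(v)\neq0$.
\end{proof}

Unless we say otherwise, we now assume that
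$$
\deg L\geq 2g+2n-1.
$$
Put $V:=H^0(L)$ and $S:=\Sym V$. If $\deg\eta\leq 2n$, then $H^1(L(-\eta))=0$, so $\spn{\eta}$ is the annihilator of $H^0(L(-\eta))$ in $V^*$. As $\eta$ varies, these subspaces form a subbundle of the trivial bundle. For $0\leq j\leq n$, the image $Y_j=Y_j(L)$ of the proper map $X_j\to V^*$ is the affine cone over $\Sigma_{j-1}$, with $Y_0=\{0\}$. Let $I_j\subseteq S$ be its ideal, and put $I_{-1}:=S$. Since $Z_n^{n-1}$ maps onto $Y_{n-1}$, pullback of polynomials gives an inclusion $I_{n-1}/I_n\subseteq H^0(C_n,\cJ_n)$.

\begin{theorem}[{cf. \cite[Sections 4 and 5]{ENP20}}]\label{thm:van}
One has $H^0(C_n,\cJ_n)=I_{n-1}/I_n$ and $H^i(C_n,\cJ_n)=0$ for $i>0$.
\end{theorem}

A complete proof is in Appendix \ref{app:van}. For tangent cones we need only the following consequence.

\begin{corollary}\label{cor:functions}
One has $H^0(X_n,\sO_{X_n})=S/I_n$. In particular, $(S/I_n)_\ell=H^0(\sO_{\Sigma_{n-1}}(\ell))$ for $n\geq1$ and $\ell\geq0$.
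\end{corollary}

\begin{proof}
The case $n=0$ is trivial. For $n\geq1$, the pullback of a function on $X_n$ to $X_{n-1}\times C$ is constant along $C$, so by induction it comes from $S$. Subtracting this polynomial leaves a section of $\cJ_n$, which comes from $S$ by Theorem \ref{thm:van}. The last assertion follows from the inclusions $(S/I_n)_\ell\subseteq H^0(\sO_{\Sigma_{n-1}}(\ell))\subseteq H^0(S^\ell E_{n,L})$.
\end{proof}

\section{Tangent cones by degeneration}\label{sec:cone}

\noindent For the whole section, fix $1\leq s\leq n$, a vector $x\in Y_s\setminus Y_{s-1}$, and $\xi\in C_s$ with $x\in\spn{\xi}$. We first determine the secant planes through $x$. This is known (see \cite{Be} and \cite[Proposition 3.13]{ENP20}), and the case $n=s$ shows that $\xi$ is unique.

\begin{lemma}\label{lem:fiber}
The closed subscheme of $C_n$ defined by the condition $x\in\spn{\eta}$ is $\xi+C_{n-s}$.
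\end{lemma}

\begin{proof}
Let $\eta$ be a point of $C_n$ with values in an Artin local $\Bbbk$-algebra $R$, and let $\mathfrak a\subseteq\sO_\xi\otimes R$ be the ideal of $\eta\cap\xi_R$. For degree reasons $H^1(L_R(-\eta-\xi_R))=0$, so the image of $H^0(L_R(-\eta))$ in $H^0(L|_\xi)\otimes R$ is $\mathfrak a\cdot(H^0(L|_\xi)\otimes R)$. Hence $x\in\spn{\eta}$ if and only if $\mathfrak a x=0$ in $\spn{\xi}\otimes R$. As $x\notin Y_{s-1}$, it lies in no proper submodule of $\spn{\xi}$, and so it is a basis of this $\sO_\xi$-module. The condition is therefore $\mathfrak a=0$, which says that $\eta-\xi_R$ is a relative effective divisor.
\end{proof}

Put $L':=L(-2\xi)$, so that $\deg L'\geq 2g+2(n-s)-1$. Let $I'\subseteq\Sym H^0(L')\subseteq S$ be the ideal of $Y_{n-s}(L')$.

\begin{theorem}[{\cite[Theorem 3.2 and Corollary 3.5]{ENP26}}]\label{thm:cone}
The tangent cone of $Y_n$ at $x$ is the subscheme $\Spec(S/I'S)$ of $V^*$.

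Consequently, for $m=s-1<k=n-1$, the projectivized tangent cone of $\Sigma_k$ at the point $[x]\in\Sigma_m\setminus\Sigma_{m-1}$ is, as a subscheme of $\nP(T^*_{[x]}\nP^r)$, the cone over $\Sigma_{k-m-1}(C,L(-2\xi))$ with vertex $\nP(T^*_{[x]}\Sigma_m)$. The homogeneous coordinate ring of this cone is $\gr\sO_{\Sigma_k,[x]}$.
\end{theorem}

\begin{proof}
Let $\cR$ be the coordinate ring of the closure of $\{(v,t)\mid t\neq0,\ x+tv\in Y_n\}$ in $V^*\times\nA^1$. It is the extended Rees algebra $(S/I_n)[t,\mathfrak m_xt^{-1}]$, so $\cR/t\cR=\gr\sO_{Y_n,x}$. Likewise, let $\cX\subseteq C_n\times V^*\times\nA^1$ be the closure of
$$
\{(\eta,v,t)\mid t\neq0,\ x+tv\in\spn{\eta}\}\cong X_n\times\nG_m.
$$
This is a variety of dimension $2n+1$ that is proper and surjective over $\Spec\cR$. Thus $\cR':=H^0(\cX,\sO_\cX)$ is a finite $\cR$-module containing $\cR$.

We compute the scheme-theoretic fiber $\cX_0$ over $t=0$. Each of the two conditions
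$$
x+tv\in\spn{\eta},\qquad v\in\spn{\eta+\xi}
$$
is the vanishing of a section of a vector bundle. Both hold on $\cX$ where $t\neq0$, hence on all of $\cX$. On $\cX_0$ the first one means $\eta\in\xi+C_{n-s}$, by Lemma \ref{lem:fiber}. So $\cX_0$ is a closed subscheme of
$$
W:=\{(\xi+\zeta,v)\mid\zeta\in C_{n-s},\ v\in\spn{2\xi+\zeta}\}.
$$
Now $W$ is a vector bundle of rank $n+s$ over $C_{n-s}$, so it is integral of dimension $2n$. The fiber $\cX_0$ is nonempty, since $\cX$ contains the lines $\{(\xi+\zeta,0)\}\times\nA^1$, so it also has dimension $2n$. Hence $\cX_0=W$.

The condition $v\in\spn{2\xi+\zeta}$ says that $v$ annihilates $H^0(L'(-\zeta))$. Thus $W$ is the pullback of $X_{n-s}(L')$ along the linear surjection $V^*\to H^0(L')^*$, and Corollary \ref{cor:functions} gives $H^0(W,\sO_W)=S/I'S$. We obtain homomorphisms of $S$-algebras
$$
\cR/t\cR\stackrel{\varphi}{\longrightarrow}\cR'/t\cR'\lhook\joinrel\longrightarrow H^0(\cX_0,\sO_{\cX_0})=S/I'S.
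$$
The composition is surjective, so the second map is bijective and $\varphi$ is surjective. Therefore multiplication by $t$ is surjective on the finite module $\cR'/\cR$, and hence also injective. This means that $\cR\cap t\cR'=t\cR$, so $\varphi$ is an isomorphism and $\gr\sO_{Y_n,x}=S/I'S$.

Finally, $Y_n\setminus\{0\}$ is a $\nG_m$-bundle over $\Sigma_k$. So its tangent cone at $x$ is the preimage of that of $\Sigma_k$ at $[x]$ under $V^*\to V^*/\Bbbk x=T_{[x]}\nP^r$, and
$$
\gr\sO_{\Sigma_k,[x]}=\Sym(x^\perp)/(I'),\quad\text{where } H^0(L')\subseteq x^\perp\subseteq V.
$$
This is the homogeneous coordinate ring of the cone over $\Sigma_{k-m-1}(C,L')$ whose vertex is given by the subspace $\spn{2\xi}/\Bbbk x$. The case $n=s$ of the same formula shows that $\Sigma_m$ is smooth at $[x]$ with this tangent space.
\end{proof}

\section{Cohomology of secant sheaves by filtration}\label{sec:coh}

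\noindent This section computes the cohomology of all symmetric powers of $E_{n,L}$ at once, from the filtration
$$
\cS_n=\cI_n^{-1}\supseteq\cI_n^0\supseteq\dots\supseteq\cI_n^n=0.
$$
Its quotients can be found without any positivity. The closed embedding in the proof below is also used, for exterior powers, in \cite[Lemma 4.7]{ENP26}.

\begin{proposition}\label{prop:filt}
For any line bundle $L$ and $0\leq j\leq n$, pullback by $\alpha_j$ gives an exact sequence
$$
0\longrightarrow\cI_n^j\longrightarrow\cI_n^{j-1}\longrightarrow\sigma_*(\cJ_j\boxtimes\sO_{C_{n-j}})\longrightarrow0.
$$
\end{proposition}

\begin{proof}
The kernel of $\alpha_j^*\colon\cS_n\to\sigma_*(\cS_j\boxtimes\sO)$ is $\cI_n^j$ by definition. Since $\alpha_j$ maps $Z_j^{j-1}\times C_{n-j}$ into $Z_n^{j-1}$, the image of $\cI_n^{j-1}$ lies in $\sigma_*(\cJ_j\boxtimes\sO)$.

We check surjectivity over $U_n$ for $U$ affine. Here $\sigma^{-1}(U_n)=U_j\times U_{n-j}$, and $H^0(U,L)$ generates $E_{j,L}$ over $U_j$. By Lemma \ref{lem:principal}, every section of $\cJ_j\boxtimes\sO$ over $U_j\times U_{n-j}$ is a sum of terms $c\widetilde fP$ with
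$$
c\in\sO(U_j\times U_{n-j}),\qquad f\in H^0(U_j,A_{j,L}),\qquad P\in\Sym H^0(U,L).
$$
The map $(\zeta,\zeta')\mapsto(\zeta,\zeta+\zeta')$ is a closed embedding of $U_j\times U_{n-j}$ in the affine variety $U_j\times U_n$, being a finite monomorphism. So we may assume that $c=c'\cdot\sigma^*c''$ with $c'\in\sO(U_j)$ and $c''\in\sO(U_n)$. Then $c\widetilde fP$ is the pullback of $c''\,\widetilde{c'f}\,P$, which is a section of $\cI_n^{j-1}$.
\end{proof}

We return to the assumption $\deg L\geq 2g+2n-1$.

\begin{theorem}[{cf. \cite[Theorem 4.2]{ENP26}}]\label{thm:coh}
For $0\leq i\leq n$, the cup product $H^i(\sO_{C_n})\otimes S\to H^i(C_n,\cS_n)$ induces an isomorphism of graded $S$-modules
\begin{equation}\label{eq:main}
\wedge^iH^1(\sO_C)\otimes S/I_{n-i}\cong\bigoplus_{\ell\geq0}H^i(C_n,S^\ell E_{n,L}).
\end{equation}
Consequently, the following hold for $k=n-1\geq0$.
\begin{enumerate}
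\item $R^i\beta_{k,*}\sO_{B^k(L)}\cong\wedge^iH^1(\sO_C)\otimes\sO_{\Sigma_{k-i}}$ for $0\leq i\leq k$, and $R^i\beta_{k,*}\sO_{B^k(L)}=0$ for $i>k$.
\item For $\ell>0$, the group $H^i(C_{k+1},S^\ell E_{k+1,L})=H^i(B^k(L),\sO_{B^k(L)}(\ell))$ is isomorphic to $\wedge^iH^1(\sO_C)\otimes H^0(\sO_{\Sigma_{k-i}}(\ell))$ for $0\leq i\leq k$, and is zero for $i>k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition \ref{prop:filt}, the K\"unneth formula, and Theorem \ref{thm:van} give
\begin{equation}\label{eq:graded}
H^i(\cI_n^{j-1}/\cI_n^j)=H^i(\sO_{C_{n-j}})\otimes I_{j-1}/I_j\quad\text{for }0\leq j\leq n.
\end{equation}
Elements of $I_{j-1}$ are global sections of $\cI_n^{j-1}$, so the cup product yields maps
$$
H^i(\sO_{C_n})\otimes I_{j-1}\longrightarrow H^i(\cI_n^{j-1})\longrightarrow H^i(\cI_n^{j-1}/\cI_n^j).
$$
The composition sends $\lambda\otimes P$ to $P\cdot\sigma^*\lambda$. The K\"unneth components of $\sigma^*\lambda$ of positive degree on $C_j$ contribute nothing, because $\cJ_j$ has no higher cohomology. In terms of \eqref{eq:graded}, the composition is therefore
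$$
\lambda\otimes P\longmapsto\lambda|_{\zeta+C_{n-j}}\otimes(P\bmod I_j),
$$
for any $\zeta\in C_j$. The restriction $H^i(\sO_{C_n})\to H^i(\sO_{C_{n-j}})$ is bijective if $j\leq n-i$, and its target is zero if $j>n-i$.

In particular, $H^i(\cI_n^{j-1})\to H^i(\cI_n^{j-1}/\cI_n^j)$ is surjective for all $i$ and $j$. So all connecting maps vanish, and the groups $H^i(\cI_n^j)$ form a filtration of $H^i(\cS_n)$ with quotients \eqref{eq:graded}. The quotients with $j>n-i$ are zero. Hence $H^i(\cI_n^{n-i})=0$, and the cup product factors through $H^i(\sO_{C_n})\otimes S/I_{n-i}$. The resulting map is bijective on each of the quotients with $j\leq n-i$. This proves \eqref{eq:main}.

By Serre vanishing, $R^i\beta_{k,*}\sO_{B^k(L)}$ is the sheaf on $\nP^r$ associated to the graded module $\bigoplus_{\ell\geq0}H^i(\sO_{B^k(L)}(\ell))=H^i(C_n,\cS_n)$. This module is concentrated in degree zero for $i=n$, as $S/I_0=\Bbbk$, and is zero for $i>n=\dim C_n$. So (1) is the sheafification of \eqref{eq:main}. By Corollary \ref{cor:functions}, (2) is its part of degree $\ell$.
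\end{proof}

\appendix

\section{Direct approach to the vanishing theorem}\label{app:van}

\noindent This appendix proves Theorem \ref{thm:van}. Of the results above, it uses only Lemma \ref{lem:principal} and Proposition \ref{prop:filt}, which hold for all line bundles and do not depend on that theorem. For line bundles $L$ and $M$ on $C$, put
$$
\sF_n(L,M):=A_{n,L}\otimes\Sym E_{n,M}.
$$
Call this sheaf \emph{good} if it has no higher cohomology and its global sections are generated by $H^0(A_{n,L})$ over $\Sym H^0(M)$. We have $\widetilde f\in I_{n-1}$ for $f\in H^0(A_{n,L})$. So by Lemma \ref{lem:principal}, it suffices to show that $\sF_n(L,L)$ is good when $\deg L\geq2g+2n-1$.

The starting point is a variant of Rathmann's vanishing theorem \cite{Ra}; compare also the Ulrich sheaves of \cite{AKP}.

\begin{lemma}\label{lem:base}
If $H^1(L\otimes M^{-1})=0$ and $H^1(M(-\eta))=0$ for all $\eta\in C_n$, then $\sF_n(L,M)$ is good.
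\end{lemma}

\begin{proof}
Write $E:=E_{n,M}$ and $Q:=\omega_C\otimes M\otimes L^{-1}$. As $H^0(Q)=0$, the bundle $T_m(Q)$ has cohomology only in degree $m$, by \eqref{eq:kunneth}. Proposition \ref{prop:filt}, applied to $M$, filters $S^aE\otimes T_n(Q)$ with quotients of the form $\sigma_*(\sG_j\boxtimes T_{n-j}(Q))$. Only $j\leq a$ occurs, since $\cJ_j$ starts in degree $j$. Hence
$$
H^q(S^aE\otimes T_n(Q))=0\quad\text{for }q<n-a.
$$
Let $\sK$ be the kernel of the surjection $H^0(M)\otimes\sO_{C_n}\to E$, and let $c$ be its rank. The exact complex
$$
0\to\wedge^b\sK\to\wedge^bH^0(M)\otimes\sO_{C_n}\to\wedge^{b-1}H^0(M)\otimes E\to\dots\to S^bE\to0
$$
now gives $H^q(\wedge^b\sK\otimes T_n(Q))=0$ for $q<n$ and all $b$. By \eqref{eq:bundles}, the Serre dual of this bundle is $\wedge^{c-b}\sK\otimes A_{n,L}$. So none of the bundles $\wedge^j\sK\otimes A_{n,L}$ has higher cohomology. The lemma follows on tensoring the Koszul resolution $\wedge^\bullet\sK\otimes\Sym H^0(M)$ of $\Sym E$ with $A_{n,L}$.
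\end{proof}

A general $M$ of degree at least $g+2n-1$ satisfies the second hypothesis. Indeed, the exceptions have the form $\omega_C(\eta-\eta')$ with $\eta\in C_n$ and $\eta'$ effective of degree at most $g-1-n$, so they depend on fewer than $g$ parameters. A general line bundle of degree at least $g-1$ is nonspecial, so taking $M$ general of degree $g+2n-1$ gives
\begin{equation}\label{eq:H1}
H^1(A_{n,L})=0\quad\text{whenever }\deg L\geq2g+2n-2.
\end{equation}

We pass from a general $M$ to $M=L$ one point at a time, a familiar device (see \cite{La} and \cite[Section 4]{ENP20}). For $p\in C$, let $H:=p+C_{n-1}\subseteq C_n$. Evaluation at $p$ gives exact sequences
\begin{gather}
0\longrightarrow E_{n,M(-p)}\longrightarrow E_{n,M}\longrightarrow\sO_H\longrightarrow0,\label{eq:modify}\\
0\longrightarrow E_{n-1,M(-p)}\longrightarrow E_{n,M}|_H\longrightarrow\sO_H\longrightarrow0\label{eq:restrict}
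\end{gather}
for every $M$. Taking determinants and using \eqref{eq:bundles}, we get $A_{n,L}(-H)=A_{n,L(-p)}$ and $A_{n,L}|_H=A_{n-1,L(-2p)}$.

\begin{proof}[Proof of Theorem \ref{thm:van}]
We show that if $\deg L\geq2g+2n-1$ and $0\leq e\leq g$, then $\sF_n(L,L(-D))$ is good for general $D\in C_e$. The theorem is the case $e=0$. We use induction on $n$, the case $n=0$ being trivial, and descending induction on $e$. For $e=g$, the bundle $L(-D)$ is general of degree at least $g+2n-1$ and $H^1(\sO_C(D))=0$, so Lemma \ref{lem:base} applies.

Let $e<g$. Choose a general $p\in C$, then a general $D\in C_e$, and put $M:=L(-D)$. By the two inductions, the sheaves
$$
\sF:=\sF_n(L,M(-p))\quad\text{and}\quad\sF':=\sF_{n-1}(L(-2p),M(-2p))
$$
are good. Also $H^1(M(-2p))=0$, because $L(-2p)$ is nonspecial with $h^0\geq g>e$. So there are sections $w$ of $M(-p)$ and $y$ of $M$ that generate these line bundles at $p$.

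The section $w$ splits \eqref{eq:restrict} for $M(-p)$, so $\sF|_H=\sF'\otimes\Bbbk[w]$. Thus $\sF|_H$ has no higher cohomology, and its sections are generated by $H^0(A_{n,L}|_H)$ over $\Sym H^0(M(-p))$. These generators extend to $C_n$, by \eqref{eq:H1} for $L(-p)$. Hence $H^0(\sF)\to H^0(\sF|_H)$ is surjective, and $\sF(-H)$ has no higher cohomology.

By \eqref{eq:modify}, the section $y$ gives an exact sequence of vector bundles
$$
0\longrightarrow\sO_{C_n}(-H)\longrightarrow E_{n,M(-p)}\oplus\sO_{C_n}\cdot y\longrightarrow E_{n,M}\longrightarrow0.
$$
Passing to symmetric algebras and tensoring with $A_{n,L}$, we obtain
$$
0\longrightarrow\sF(-H)\otimes\Bbbk[y]\longrightarrow\sF\otimes\Bbbk[y]\longrightarrow\sF_n(L,M)\longrightarrow0.
$$
The first two terms have no higher cohomology. So neither does the third, and $H^0(\sF)\otimes\Bbbk[y]$ maps onto its global sections. Therefore $\sF_n(L,M)$ is good.
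\end{proof}

\section{Application to Cohen--Macaulayness}\label{app:cm}

\noindent This appendix keeps the duality sequence of \cite[Appendix A]{ENP26}, and replaces the computation with formal functions there by Proposition \ref{prop:filt}.

\begin{theorem}[{\cite[Corollary 3.9]{ENP26}}]
If $\deg L\geq2g+2n-1$, then the homogeneous coordinate ring $R_n:=S/I_n$ of $\Sigma_{n-1}$ is Cohen--Macaulay.
\end{theorem}

\begin{proof}
Write $T_j:=T_j(\omega_C)$ and $\Omega_n^i:=H^i(C_n,T_n\otimes\cS_n)$. We first show that, as graded $S$-modules,
\begin{equation}\label{eq:omega}
\Omega_n^1\cong\Omega_{n-1}^0\quad\text{and}\quad\Omega_n^i=0\ \text{ for } i\geq2\qquad(n\geq1).
\end{equation}
By \eqref{eq:bundles} and Lemma \ref{lem:principal}, the canonical sheaf of $X_j$ corresponds to the graded $\cS_j$-module $\omega_{C_j}\otimes N_{j,L}\otimes\cS_j(-j)=T_j\otimes\cJ_j$. The map $X_j\to Y_j$ is proper and birational with affine target, so $T_j\otimes\cJ_j$ has no higher cohomology by Grauert--Riemenschneider vanishing. Proposition \ref{prop:filt} then gives
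$$
H^i(T_n\otimes\cI_n^{j-1}/\cI_n^j)=H^0(T_j\otimes\cJ_j)\otimes H^i(T_{n-j}).
$$
By \eqref{eq:kunneth} this is zero for $i\geq2$, so $H^i(T_n\otimes\cI_n^j)=0$ for $i\geq2$ and all $j\geq-1$.

Pulling back to $X_{n-1}\times C$ and projecting to the K\"unneth summand containing $H^1(\omega_C)=\Bbbk$ gives maps
$$
\tau_j\colon H^1(T_n\otimes\cI_n^j)\longrightarrow H^0(T_{n-1}\otimes\cI_{n-1}^j),\qquad -1\leq j\leq n-1.
$$
Both sides vanish for $j=n-1$. On the quotients of the two filtrations, the same construction is induced by the maps $H^1(T_{n-j})\to H^0(T_{n-j-1})\otimes H^1(\omega_C)$, which are the isomorphisms \eqref{eq:kunneth}. By the snake lemma and descending induction on $j$, every $\tau_j$ is bijective. The case $j=-1$ proves \eqref{eq:omega}.

Put $D^i(-):=\Ext_S^{r+1-i}(-,S(-r-1))$. We prove by induction on $n$ that $D^i(R_n)=0$ for $i\neq 2n$ and that $D^{2n}(R_n)\cong\Omega_n^0$. The case $n=0$ is trivial. Theorem \ref{thm:van} and graded Grothendieck duality for $X_n\to V^*$ give $D^{2n-i}(I_{n-1}/I_n)=\Omega_n^i$. Apply $D^\bullet$ to $0\to I_{n-1}/I_n\to R_n\to R_{n-1}\to0$. We get $D^{2n}(R_n)=\Omega_n^0$, the vanishing of $D^i(R_n)$ for $i<2n-2$ and for $i>2n$, and an exact sequence
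$$
0\longrightarrow D^{2n-1}(R_n)\longrightarrow\Omega_n^1\stackrel{\theta}{\longrightarrow}D^{2n-2}(R_{n-1})\longrightarrow D^{2n-2}(R_n)\longrightarrow0.
$$
By \eqref{eq:omega} and induction, $\theta$ is a degree zero endomorphism of the canonical module of the Cohen--Macaulay ring $R_{n-1}$. It is therefore a scalar. If it were zero, then $D^{2n-2}(R_n)$ would be nonzero at the prime $I_{n-1}$, and by local duality the localization of $R_n$ at this prime would have depth zero. But that localization is a domain of dimension two. So $\theta$ is bijective, which completes the induction.
\end{proof}

\end{document}
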